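\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Anchored symplectic embeddings via holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings, Roy, Weiler, and Yao used embedded contact homology to show that, for many pairs of four-dimensional toric domains, an anchored symplectic embedding can exist only if the first domain is contained in the second. We give short proofs of all of their main theorems from classical results of Gromov and Bishop. The argument uses no contact homology, Seiberg--Witten theory, or punctured curves. For embeddings with two anchors it applies to arbitrary toric domains, with no convexity or concavity assumption.
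\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

Let $X$ and $X'$ be compact domains in $\C^2$, with the standard symplectic form $\omega$, and let $\gamma\subset\partial X$ and $\gamma'\subset\partial X'$ be oriented knots. The following notions were introduced in \cite{hrwy}.

\begin{defn}
An {\em anchored symplectic embedding\/} $(X,\gamma)\to(X',\gamma')$ consists of a symplectic embedding $\varphi:X\to\Int(X')$ and a compact embedded symplectic surface
\[
\Sigma\subset X'\setminus\varphi(\Int(X)),\qquad \partial\Sigma=\gamma'-\varphi(\gamma),
\]
called the {\em anchor\/}, which meets $\partial X'\cup\varphi(\partial X)$ transversely, and so only along $\partial\Sigma$. A {\em 2-anchored symplectic embedding\/} $(X,\gamma_1,\gamma_2)\to(X',\gamma_1',\gamma_2')$ consists of one embedding $\varphi$ and two disjoint anchors, with boundaries $\gamma_j'-\varphi(\gamma_j)$ for $j=1,2$.
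\end{defn}

As usual, a smooth embedding of a compact domain is the restriction of a smooth embedding of a neighborhood.

The obstructions in \cite{hrwy} come from cobordism maps on embedded contact homology (ECH), which are constructed using Seiberg--Witten theory. Applying them requires perturbing the boundaries, describing ECH generators of arbitrarily large degree, and controlling the index, genus, and asymptotic linking of punctured holomorphic curves. Our aim is to obtain the same obstructions without any of these steps.

\begin{remark}
\label{rem:related}
We use ideas from the following earlier work.

Straightening an anchor and making it holomorphic, so as to use positivity of intersections, is the starting point of \cite{hrwy}. That paper also remarks that its punctured curves could be produced by the more elementary methods of \cite{altech}. We will not need those curves at all.

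The use of exact Lagrangian tori to obstruct embeddings between domains in $T^*T^n$ goes back to Sikorav \cite{sikorav} and Eliashberg \cite{eliashberg}. Dimitroglou Rizell, Goodman, and Ivrii \cite{dgi} study tori in $S^2\times S^2$ by deleting four holomorphic spheres and passing to $T^*T^2$. The closest argument we know is the last step of \cite[\S2.1]{hk}, where Hind and Kerman, working on a different problem, rule out two disjoint relatively exact tori in the complement of four spheres. Proposition~\ref{prop:tori} is a version of that step, with a direct proof which avoids the classification of Lagrangian tori. The observation made here is that anchors supply the spheres.
\end{remark}

\subsection{Toric domains}

Write $\mu=(\mu_1,\mu_2)=(\pi|z_1|^2,\pi|z_2|^2)$ and $\theta_j=\arg(z_j)/2\pi\in\R/\Z$, so that $\omega=\sum_jd\mu_j\wedge d\theta_j$.

\begin{defn}
Consider a continuous embedded arc in $\R^2_{\ge0}$ from $(a,0)$ to $(0,b)$, where $a,b>0$, which is otherwise disjoint from the axes. Let $\Omega$ be the compact region that it cuts off, and put $a(\Omega)=a$ and $b(\Omega)=b$. The associated {\em toric domain\/} is $X_\Omega=\mu^{-1}(\Omega)$. It is called {\em convex\/} if $\{(x,y)\in\R^2\mid(|x|,|y|)\in\Omega\}$ is convex, and {\em concave\/} if $\R^2_{\ge0}\setminus\Omega$ is convex. The oriented boundaries of the disks $X_\Omega\cap\{z_2=0\}$ and $X_\Omega\cap\{z_1=0\}$ are denoted by $e_{1,0}$ and $e_{0,1}$.
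\end{defn}

For example, the rectangle $[0,a]\times[0,b]$ gives the polydisk $P(a,b)$, and the triangle $x+y\le c$ gives the ball $B^4(c)$. Interiors of regions are taken relative to $\R^2_{\ge0}$. If $X_\Omega$ is convex, then $X_\Omega\subset P(a(\Omega),b(\Omega))$, and both $\Omega$ and $\Int(\Omega)$ are closed under decreasing either coordinate.

\subsection{Statement of main results}

The first two results, \cite[Thms.\ 1.9 and 1.12]{hrwy}, involve a single anchor.

\begin{thm}
\label{thm:polydisk}
(proved in \S\ref{sec:inclusion})
Let $a>1$. An anchored symplectic embedding $(P(a,1),e_{1,0})\to(B^4(c),e_{1,0})$ exists exactly when $c>a+1$.
\end{thm}

\begin{thm}
\label{thm:one}
(proved in \S\ref{sec:inclusion})
Suppose $(X_\Omega,e_{1,0})\to(X_{\Omega'},e_{1,0})$ is an anchored symplectic embedding between convex toric domains with $a(\Omega)>b(\Omega')$. Then $\Omega\subset\Omega'$.
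\end{thm}

The next result contains \cite[Thm.\ 1.16]{hrwy}, in which both domains are convex, and \cite[Thm.\ 1.17]{hrwy}, in which both are concave.

\begin{thm}
\label{thm:two}
(proved in \S\ref{sec:inclusion})
Suppose $(X_\Omega,e_{1,0},e_{0,1})\to(X_{\Omega'},e_{1,0},e_{0,1})$ is a 2-anchored symplectic embedding between any two toric domains. Then $\Omega\subset\Omega'$.
\end{thm}

\subsection{More about anchors}

The same tools recover the remaining theorem, \cite[Thm.\ 1.18]{hrwy}, where the embedding is fixed and the anchor passes from one axis to the other.

\begin{thm}
\label{thm:switch}
(proved in \S\ref{sec:switch})
For convex toric domains with $\Omega\subset\Int(\Omega')$, the inclusion $(X_\Omega,e_{1,0})\to(X_{\Omega'},e_{0,1})$ admits an anchor exactly when
\begin{equation}
\label{eqn:switch}
b(\Omega')>\max\{x+y\mid(x,y)\in\Omega\}.
\end{equation}
\end{thm}

\subsection{Idea of the proofs}

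Place the target in $S^2\times S^2$, and close up each anchor by attaching a coordinate disk at either end. Two anchors, together with the two spheres at infinity, then form a square of holomorphic spheres, whose complement can be completed to $T^*T^2$. If $T$ is the torus over a point of $\Int(\Omega)\setminus\Omega'$, then $\varphi(T)$ lies inside the target and $T$ lies outside. But these tori are exact for the same primitive, so they must intersect. This proves Theorem~\ref{thm:two}.

With only one anchor, we put a copy of the complex manifold $\C^2$ inside the source, and choose almost complex structures which are standard on larger and larger balls in it. Holomorphic spheres then converge there to an algebraic curve, whose bidegree is bounded in terms of area. In Theorem~\ref{thm:one} the bound forces the limit to consist of vertical lines, so that the spheres can stand in for the missing anchor. The other two theorems follow directly from the same bound.

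\section{Holomorphic spheres and their limits}

Theorems~\ref{thm:gromov} and \ref{thm:bishop} below are the results that we quote. Beyond these we use only textbook facts, such as positivity of intersections and Chow's theorem.

\subsection{Gromov's theorems}
\label{sec:gromov}

For $A,B>0$, let $M=M(A,B)$ be $S^2\times S^2$ with the product form $\omega=\sigma_1+\sigma_2$, where the factors have areas $A$ and $B$. We view $M$ as a compactification of $\Int(P(A,B))$. Then $\mu$ extends to a map $M\to[0,A]\times[0,B]$, and the added spheres are
\[
H_\infty=\{\mu_2=B\},\qquad V_\infty=\{\mu_1=A\}.
\]
They have areas $A$ and $B$ respectively. Call an $\omega$-compatible almost complex structure on $M$ {\em admissible\/} if it makes both of them holomorphic.

\begin{thm}[Gromov \cite{gromov}]
\label{thm:gromov}
\leavevmode
\begin{description}
\item{(a)} For any compatible $J$ on $\C P^2$, any two points lie on an embedded $J$-holomorphic sphere of degree one.
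\item{(b)} For any admissible $J$ on $M$, there is a diffeomorphism $\Psi$ of $M$, acting trivially on homology, which takes all the oriented spheres $S^2\times\{pt\}$ and $\{pt\}\times S^2$ to $J$-holomorphic spheres. We call their images the {\em horizontal\/} and {\em vertical leaves\/}. The leaves through a given point depend continuously on $J$.
\item{(c)} A closed exact Lagrangian submanifold of $T^*T^n$ meets the zero section, and hence, by fiberwise translation, the graph of every exact $1$-form.
\end{description}
\end{thm}

See \cite[\S2.4]{gromov} and \cite[\S\S7.4, 9.4]{ms} for (a) and (b), and \cite[2.3.$\mathrm{B}_4''$]{gromov} for (c). Part (b) needs no genericity and no condition on $A/B$. Indeed, every $J$-holomorphic curve has nonnegative intersection number with $H_\infty$ and $V_\infty$, so no bubbling can occur in their classes. By positivity of intersections, a closed connected embedded $J$-holomorphic curve homologous to $H_\infty$ or $V_\infty$ is a leaf.

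We choose almost complex structures in the usual way. Suppose we are given finitely many closed embedded symplectic surfaces, and a compatible $J$ which is defined near a compact set $K$ containing their pairwise intersections and makes them holomorphic there. Then $J|_K$ extends to a global compatible structure making the surfaces holomorphic, and the space of such extensions is path connected. To see this, extend $J$ over the tangent and symplectic normal bundles of the surfaces, and then over the rest of the manifold. At each stage the pointwise space of choices is contractible.

\subsection{Complex charts in toric domains}

We use the standard description of toric K\"ahler forms by potentials; compare \cite{guillemin}. Let $S\subset\R^2_{>0}$ be a nonempty finite set. (It will have one or two elements.) For $w\in\C^2$ put $u_j=|w_j|^2$, and define
\[
\rho=\log\sum_{(s,t)\in S}(1+u_1)^s(1+u_2)^t,\qquad \kappa_S=\frac{i}{2\pi}\partial\bar\partial\rho.
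\]
The logarithm of a sum of exponentials of plurisubharmonic functions is plurisubharmonic. This applies to $\rho-\epsilon\sum_j\log(1+u_j)$ for small $\epsilon>0$. Thus $\kappa_S$ is a K\"ahler form, bounded below by $\epsilon$ times the product form on $\C P^1\times\C P^1$.

\begin{lem}
\label{lem:chart}
There is a $T^2$-equivariant symplectic embedding $\psi_S:(\C^2,\kappa_S)\to(\C^2,\omega)$ with
\begin{equation}
\label{eqn:moment}
\mu(\psi_S(w))=\left(\frac{\bar s\,u_1}{1+u_1},\frac{\bar t\,u_2}{1+u_2}\right),
\end{equation}
where $(\bar s,\bar t)$ is the average of the points $(s,t)\in S$ with weights $(1+u_1)^s(1+u_2)^t$.
\end{lem}

\begin{proof}
Let the $j^{th}$ component of $\psi_S$ be $w_j\sqrt{\pi^{-1}\partial\rho/\partial u_j}$. Then $\mu_j\circ\psi_S=u_j\,\partial\rho/\partial u_j$, which gives \eqref{eqn:moment} and $\psi_S^*\omega=\kappa_S$. In particular $\psi_S$ is a local diffeomorphism. Away from the axes, $\rho$ is a strictly convex function of $(\log u_1,\log u_2)$ with gradient $\mu\circ\psi_S$, so $\psi_S$ is injective there. A local diffeomorphism which is injective on a dense open set is injective.
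\end{proof}

By \eqref{eqn:moment}, if $X_\Omega$ is convex and $S\subset\Omega$, then the image of $\psi_S$ lies in $\Int(X_\Omega)$. If $S=\{(s,t)\}$, the image is all of $\Int(P(s,t))$.

\subsection{Limits of complex curves}

Let $U_n=\{w\in\C^2\mid|w|<n\}$. A {\em curve\/} in an open set means a closed analytic subset of pure dimension one, possibly empty. We write $C_n\to C$ if every point of $C$ is a limit of points of $C_n$, and every compact set disjoint from $C$ is disjoint from $C_n$ for large $n$.

\begin{thm}[Bishop \cite{bishop}; see also {\cite[\S\S15.5, 16.1, 18.3]{chirka}}]
\label{thm:bishop}
\leavevmode
\begin{description}
\item{(a)} If curves $C_n\subset U_n$ have bounded area for a K\"ahler form on $\C^2$, then after passing to a subsequence, $C_n\to C$ for a curve $C\subset\C^2$ with $\operatorname{area}(C)\le\liminf\operatorname{area}(C_n)$.
\item{(b)} If a curve in $\C^2$ has finite area in $\C P^1\times\C P^1$, then its closure is analytic.
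\end{description}
\end{thm}

For an algebraic curve $C\subset\C^2$, let $d_j$ be the degree of the function $w_j$ on $C$. Thus $d_j=0$ if and only if $C$ is a finite union of lines on which $w_j$ is constant.

\begin{lem}
\label{lem:limit}
If curves $C_n\subset U_n$ have bounded $\kappa_S$-area, then after passing to a subsequence they converge to an algebraic curve $C$, and
\[
sd_1+td_2\le\liminf_{n\to\infty}\int_{C_n}\kappa_S\qquad\text{for all }(s,t)\in S.
\]
\end{lem}

\begin{proof}
Take the limit $C$ from Theorem~\ref{thm:bishop}(a). It is algebraic by the lower bound on $\kappa_S$, Theorem~\ref{thm:bishop}(b), and Chow's theorem. On the normalization of its closure, let $\zeta$ be a coordinate centered at a point at infinity, and let $k_j\ge0$ be the order of the pole of $w_j$ there. Then
\[
\rho=m\log|\zeta|^{-2}+O(1),\qquad m=\max_{(s,t)\in S}(sk_1+tk_2).
\]
The error term is bounded and subharmonic, so its Laplacian has no atom at $\zeta=0$. Stokes' theorem now gives $\int_C\kappa_S=\sum m$, summed over the points at infinity. Since $\sum k_j=d_j$, this is at least $sd_1+td_2$.
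\end{proof}

\section{Proofs of the main theorems}

\subsection{Preliminary lemmas}

We first attach the coordinate axes to an anchor.

\begin{lem}
\label{lem:cap}
Let $(\varphi,\Sigma):(X_\Omega,e)\to(X_{\Omega'},e')$ be an anchored symplectic embedding, where $e,e'\in\{e_{1,0},e_{0,1}\}$ lie in the complex coordinate axes $E,E'$. After changing $\Sigma$ in an arbitrarily small neighborhood of $\partial\Sigma$, the set
\[
\widehat\Sigma=\varphi(E\cap X_\Omega)\cup\Sigma\cup(E'\setminus X_{\Omega'})
\]
is a connected, smoothly embedded symplectic surface. If both domains are convex, then $\Sigma$ remains in $X_{\Omega'}\setminus\varphi(\Int(X_\Omega))$, and $\widehat\Sigma$ agrees with $E'$ outside a compact subset of $\Int(X_{\Omega'})$.
\end{lem}

\begin{proof}
By Stokes' theorem, a component of $\Sigma$ not containing $e'$ would have nonpositive area. So $\Sigma$ is connected, and we only have to smooth two creases.

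Say $e=e_{1,0}$. Near $\varphi(e)$ use the coordinates $(s,\theta,z)=(\mu_1-a(\Omega),\theta_1,z_2)$, transported by $\varphi$. If $\nu$ is tangent to $\Sigma$ and points inward along $\varphi(e)$, then the orientation of $\partial\Sigma$ gives $ds(\nu)=\omega(\nu,\partial_\theta)>0$. Hence near $\varphi(e)$ the anchor is a graph $z=f(s,\theta)$ over $s\ge0$, with $f(0,\theta)=0$. Replace $f$ by $\chi(s/\delta)f$, where $\chi:\R\to[0,1]$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. For $s\le\delta$, the new function and its $\theta$ derivative are $O(\delta)$, and its $s$ derivative is $O(1)$. So $\omega$ restricts to the new graph as $(1+O(\delta))\,ds\wedge d\theta$, which is positive for small $\delta$. The same argument works at $e'$, where the graph lies over $s\le0$.

In the convex case, the first change takes place in $\{s\ge0\}$, which misses $\varphi(\Int(X_\Omega))$. The second only decreases $|z|$, so it keeps points of $\Int(X_{\Omega'})$ in $\Int(X_{\Omega'})$. The last assertion follows.
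\end{proof}

The next lemma is a known consequence of Theorem~\ref{thm:gromov}(c); see Lalonde and Sikorav \cite{ls}. We include the argument.

\begin{lem}
\label{lem:exact}
Any two closed exact Lagrangian submanifolds $L,L'\subset T^*T^2$ intersect.
\end{lem}

\begin{proof}
Given $\epsilon>0$, choose $g:T^2\to\R$ whose critical points all lie in the open $\epsilon$-ball about $0$. The product of $L$ with $\{(\theta',-p)\mid(\theta',p)\in L'\}$ is exact in $T^*T^4$, so for every $R>0$ it meets the graph of the differential of $Rg(\theta-\theta')$. This gives points $(\theta,p)\in L$ and $(\theta',p)\in L'$ with $p=R\,dg(\theta-\theta')$. As $p$ is bounded on $L$, taking $R$ large forces $\theta-\theta'$ into the $\epsilon$-ball. So the compact sets $L$ and $L'$ are at distance zero.
\end{proof}

Now fix an admissible $J$ on $M(A,B)$, a horizontal leaf $H\ne H_\infty$, a vertical leaf $V\ne V_\infty$, and a point $(x,y)\in(0,A)\times(0,B)$. Form the real $2$-cycle
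\begin{equation}
\label{eqn:D}
D=xV+(A-x)V_\infty+yH+(B-y)H_\infty.
\end{equation}
A Lagrangian torus $L$ disjoint from these four spheres is {\em $D$-exact\/} if $H_1(L)$ is generated by boundaries of disks $\Delta$ in $M$ satisfying
\begin{equation}
\label{eqn:Dexact}
\int_\Delta\omega=\Delta\cdot D.
\end{equation}

\begin{prop}
\label{prop:tori}
Any two $D$-exact tori $L,L'$ intersect.
\end{prop}

\begin{proof}
Pull everything back by the diffeomorphism $\Psi$ of Theorem~\ref{thm:gromov}(b). After reparametrizing the two factors, $V,V_\infty,H,H_\infty$ become the spheres $\mu_1=0$, $\mu_1=A$, $\mu_2=0$, $\mu_2=B$, with complement $N=(0,A)\times(0,B)\times T^2$. The symplectic form becomes $\omega'=\sigma_1+\sigma_2+d\beta$ for a $1$-form $\beta$ on $M$. It is positive on both families of product spheres and induces the product orientation. By compactness there is $c\in(0,1]$ with
\begin{equation}
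\label{eqn:positive}
\tfrac12\,\omega'\wedge\omega',\quad\omega'\wedge\sigma_1,\quad\omega'\wedge\sigma_2\quad\ge\quad c\,\sigma_1\wedge\sigma_2.
\end{equation}
On $N$, the form $\omega'$ has the primitive
\[
\lambda=(\mu_1-x)\,d\theta_1+(\mu_2-y)\,d\theta_2+\beta.
\]
The integral of $\lambda$ over a shrinking meridian of any of the four spheres tends to minus the coefficient of that sphere in $D$. Therefore $\int_{\partial\Delta}\lambda=\int_\Delta\omega'-\Delta\cdot D$ for any disk with boundary in $N$, and so $\lambda$ is exact on $L$ and $L'$.

We now complete $N$. Choose $h_1:(0,A)\to\R$ with $h_1'\ge1$, such that $h_1(r)=r-x$ near $\mu_1(L\cup L')$, while $h_1'(r)=1/r$ near $0$ and $h_1'(r)=1/(A-r)$ near $A$. Choose $h_2$ likewise, using $y$ and $B$. The coordinates $p_j=h_j(\mu_j)$ and $\theta_j$ identify $N$ with all of $T^*T^2$. For $t\in[0,1]$ let
\[
\lambda_t=p_1\,d\theta_1+p_2\,d\theta_2+t\beta.
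\]
Then $\lambda_0$ is the canonical $1$-form, and $\lambda_1=\lambda$ near $L\cup L'$. We have $d\lambda_t=t\omega'+\sum_j(h_j'-t)\sigma_j$, so \eqref{eqn:positive} gives
\[
(d\lambda_t)^2\ge2c\,\big(t+(h_1'-t)\big)\big(t+(h_2'-t)\big)\,\sigma_1\wedge\sigma_2=c\,(d\lambda_0)^2.
\]
The vector fields $\partial_{p_j}$ and $\partial_{\theta_j}$ extend smoothly to $M$, so $\beta$ and $d\lambda_t$ have bounded coefficients in the coordinates $(p,\theta)$. By the last inequality, so does the inverse of $d\lambda_t$. Thus the Moser vector field $Z_t$, defined by $d\lambda_t(Z_t,\cdot)=-\beta$, is bounded and has a global flow $F_t$. By Cartan's formula, $F_1^*\lambda_1-\lambda_0$ is exact. Hence $F_1^{-1}(L)$ and $F_1^{-1}(L')$ are exact Lagrangians in the standard $T^*T^2$, and they intersect by Lemma~\ref{lem:exact}.
\end{proof}

\begin{remark}
\label{rem:disks}
The torus $T=\mu^{-1}(x,y)\subset M$ bounds four kinds of standard disks. Take a smooth embedded arc $\eta$ running through $(0,A)\times(0,B)$ from $(x,y)$ to an interior point of one of the sides, and perpendicular to that side near its end. For the left or right side, consider the disk $\{\mu\in\eta,\ \theta_2=0\}$. For the bottom or top side, consider $\{\mu\in\eta,\ \theta_1=0\}$. Each disk meets the sphere over its side once, and we orient it so that this intersection is positive. By Stokes' theorem, the {\em left, right, bottom\/}, and {\em top disks\/} have areas $x$, $A-x$, $y$, and $B-y$. These are the coefficients in \eqref{eqn:D}.
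\end{remark}

\subsection{Results forcing an inclusion}
\label{sec:inclusion}

\begin{proof}[Proof of Theorem~\ref{thm:polydisk}]
If $c>a+1$, use the inclusion, anchored by an annulus in $\{z_2=0\}$.

Conversely, suppose there is an anchored embedding $(\varphi,\Sigma)$ with $c\le a+1$. By Lemma~\ref{lem:cap}, for some $c'<c$ there is a compact subset of $\Int(B^4(c'))$ which contains the image of $\varphi$, and outside which $\widehat\Sigma$ is the axis $\{z_2=0\}$. Compactify this open ball to $\C P^2$, with lines of area $c'$. Then $\widehat\Sigma$ closes up to a connected symplectic surface $H$ of degree one.

Let $\psi=\varphi\circ\psi_{\{(a,1)\}}$, so that $\psi^{-1}(H)=\{w_2=0\}$. Choose a compatible $J_n$ which equals $\psi_*i$ on $\psi(U_n)$ and makes $H$ holomorphic. Let $\ell_n$ be a $J_n$-holomorphic sphere of degree one through $\psi(0,0)$ and $\psi(1,1)$. By positivity of intersections, $\ell_n$ meets $H$ only at $\psi(0,0)$. By Lemma~\ref{lem:limit}, a subsequence of the curves $C_n=\psi^{-1}(\ell_n)\cap U_n$ converges to an algebraic curve $C$ through $(0,0)$ and $(1,1)$ with
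\[
ad_1+d_2\le c'<a+1<2a.
\]
If $d_1>0$, then $(d_1,d_2)=(1,0)$, so $C$ is a single line on which $w_2$ is constant. Such a line cannot contain both points. Thus $d_1=0$, and $C$ is a finite union of lines on which $w_1$ is constant, one of them being $\{w_1=1\}$.

For small $\epsilon>0$ and large $n$, it follows that $C_n\cap\{|w_1-1|<\epsilon,\ |w_2|<2\}$ is nonempty and projects properly, hence surjectively, to the disk $|w_2|<2$. A point over $w_2=0$ gives a second intersection of $\ell_n$ with $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $\Omega\not\subset\Omega'$, there is a point $(x,y)\in\Int(\Omega)\setminus\Omega'$ with $x,y>0$. Let $T=\mu^{-1}(x,y)$, and choose $A,B$ so that both domains lie in $\Int(P(A,B))\subset M$. The point $(x,y)$ can be joined to the left and bottom sides of the rectangle within $\Int(\Omega)$, and to the right and top sides within the complement of $\Omega'$. (For convex or concave domains straight segments will do. In general, use the Jordan curve theorem.) So $T$ has left and bottom disks in $\Int(X_\Omega)$, and right and top disks in $M\setminus X_{\Omega'}$.

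Apply Lemma~\ref{lem:cap} to both anchors. Make the changes so close to the boundary circles that the anchors remain disjoint from each other, from the right and top disks, and from the images under $\varphi$ of the left and bottom disks. Closing up in $M$ gives connected symplectic surfaces $H$ and $V$ which meet only at $\varphi(0)$. Near $H_\infty\cup V_\infty$ they agree with $\{\mu_2=0\}$ and $\{\mu_1=0\}$, so their intersection numbers show that they are homologous to $H_\infty$ and $V_\infty$. Choose an admissible $J$ making them holomorphic, starting from $\varphi_*i$ near $\varphi(0)$ and the product structure near the other three crossings. Then $H$ and $V$ are leaves.

Define $D$ by \eqref{eqn:D}. The images of the left and bottom disks meet $D$ just once, in $V$ and $H$ respectively. The right and top disks meet $D$ just once, in $V_\infty$ and $H_\infty$ respectively. By Remark~\ref{rem:disks}, both $\varphi(T)$ and $T$ are $D$-exact. But $\varphi(T)$ lies in $X_{\Omega'}$ and $T$ lies in its complement, contradicting Proposition~\ref{prop:tori}.
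\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose $\Omega\not\subset\Omega'$. We will find a leaf which can play the role of $V$ in the previous proof.

{\em Step 1: Two charts.} Fix $B$ with $b(\Omega')<B<a(\Omega)$. Choose $(x_+,y_+)\in\Omega\setminus\Omega'$ with positive coordinates. We may assume $y_+<B$, since otherwise we can lower $y_+$ into the interval $(b(\Omega'),B)$. Choose also
\[
\begin{aligned}
(x_-,y_-)&\notin\Omega' &&\text{with}\quad 0<x_-<x_+,\quad 0<y_-<y_+,\\
(s_0,t_0)&\in\Omega &&\text{with}\quad s_0>B,\quad 0<t_0<y_+.
\end{aligned}
\]
Take $A>B+\max(a(\Omega),a(\Omega'))$. By Lemma~\ref{lem:cap}, the anchor closes up to a connected symplectic surface $H\subset M(A,B)$ homologous to $H_\infty$.

Let $S=\{(x_+,y_+),(s_0,t_0)\}$ and $\psi=\varphi\circ\psi_S$, so that $\psi^{-1}(H)=\{w_2=0\}$. The subset $\{\mu_1>x_-,\ \mu_2>y_-\}$ of $M$ is an open polydisk centered at $H_\infty\cap V_\infty$, and it is disjoint from $X_{\Omega'}$ and $H$. Lemma~\ref{lem:chart}, applied to $\{(A-x_-,B-y_-)\}$, parametrizes it by a second chart $\psi'$, in which $H_\infty$ and $V_\infty$ are the axes. Choose an admissible $J_n$ which makes $H$ holomorphic and equals $\psi_*i$ on $\psi(U_n)$ and $\psi'_*i$ on $\psi'(U_n)$. Then $H$ is a horizontal leaf. Let $V_n$ be the vertical leaf through $\varphi(0)$, which has area $B$.

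{\em Step 2: The limits.} By Lemma~\ref{lem:limit}, after passing to a subsequence, $V_n$ converges in the two charts to algebraic curves $C\ni0$ and $C'$. The degrees of $C$ satisfy $s_0d_1\le B$, so $d_1=0$. Thus $C$ is a finite union of lines on which $w_1$ is constant, and $d_2\ge1$. By the same lemma, the area of $V_n$ in the first chart has lower limit at least $y_+$. If $C'$ were nonempty, the area in the second chart would have lower limit at least $\min(A-x_-,B-y_-)=B-y_-$. The charts are disjoint and $y_++B-y_->B$, so $C'$ is empty.

{\em Step 3: The tori.} Choose $r_1$ so large that $|w_1|<r_1$ on $C$ and $x_+r_1^2/(1+r_1^2)>x_-$. Since $t_0<y_+$, the average $(\bar s,\bar t)$ in \eqref{eqn:moment} tends to $(x_+,y_+)$ as $u_2\to\infty$ with $u_1$ fixed. So for large $r_2$, the point $(x,y)=\mu(\psi_S(r_1,r_2))$ satisfies $x_-<x<A$ and $y_-<y<B$. The torus $T=\mu^{-1}(x,y)$, with its straight right and top disks, then lies in the second chart. By Step 2, we can fix $n$ so that $V=V_n$ misses these two disks and also misses
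\[
Y=\psi(\{|w_1|=r_1,\ |w_2|\le r_2\}).
\]
Define $D$ by \eqref{eqn:D}. The right and top disks show that $T$ is $D$-exact.

The first homology of $\varphi(T)\subset Y$ is generated by the boundaries of
\[
\Delta_1=\psi(\{|w_1|\le r_1,\ w_2=r_2\}),\qquad\Delta_2=\psi(\{w_1=r_1,\ |w_2|\le r_2\}).
\]
By Stokes' theorem these have areas $x$ and $y$, and both miss $H_\infty\cup V_\infty$. The disk $\Delta_2\subset Y$ misses $V$ and meets $H$ once positively. The disk $\Delta_1$ misses $H$. Moving $w_2$ from $r_2$ to $0$ deforms it, with boundary in $Y$, to a disk in $H$ around the unique point of $H\cap V$. Hence $\Delta_1\cdot V=1$. Both disks therefore satisfy \eqref{eqn:Dexact}. So the disjoint tori $\varphi(T)$ and $T$ are $D$-exact, contradicting Proposition~\ref{prop:tori}.
\end{proof}

\subsection{Anchors joining different axes}
\label{sec:switch}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
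Suppose an anchor exists. By Lemma~\ref{lem:cap}, for $A=a(\Omega')$ and some $B<b(\Omega')$ we have $X_\Omega\subset\Int(P(A,B))$, and $\widehat\Sigma$ closes up to a connected symplectic surface $V^0\subset M(A,B)$ homologous to $V_\infty$. In $\Int(X_\Omega)$ this surface is $\{z_2=0\}$. Let $V^1$ be the sphere $\{\mu_1=0\}$. To prove \eqref{eqn:switch}, it suffices to show that $x+y\le B$ for each $(x,y)\in\Omega$ with $x,y>0$.

Let $\psi=\psi_{\{(x,y)\}}$. For each $n\ge2$, choose a path $\{J_n^\tau\}_{\tau\in[0,1]}$ of admissible structures equal to $\psi_*i$ on $\psi(U_n)$, such that $V^0$ is $J_n^0$-holomorphic and $V^1$ is $J_n^1$-holomorphic. The vertical leaves $V_n^\tau$ through the origin form a continuous path from $V^0$ to $V^1$. Let $\Delta_j$ be the closed unit disk in the $w_j$ axis, and using a fixed metric on $M$, put
\[
\delta_{j,n}(\tau)=\max_{w\in\Delta_j}\operatorname{dist}(\psi(w),V_n^\tau).
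\]
Since $\delta_{1,n}(0)=0$ and $\delta_{2,n}(1)=0$, there is $\tau_n$ with $\delta_{1,n}(\tau_n)=\delta_{2,n}(\tau_n)$. By Lemma~\ref{lem:limit}, a subsequence of the leaves $V_n^{\tau_n}$ converges in the chart $\psi$ to an algebraic curve $C\ni0$ with $xd_1+yd_2\le B$. If $d_1$ or $d_2$ were zero, then $C$ would be a finite union of parallel lines containing exactly one of $\Delta_1,\Delta_2$. Exactly one of the two equal sequences $\delta_{j,n}(\tau_n)$ would then tend to zero, which is absurd. So $d_1,d_2\ge1$ and $x+y\le B$.

For the converse we spell out the construction of \cite[Rem.\ 1.19]{hrwy}. Assume \eqref{eqn:switch}, and write $q(h,\alpha)=(h\cos^2\alpha,h\sin^2\alpha)$. For $a(\Omega)<h<b(\Omega')$, consider those $\alpha\in[0,\pi/2]$ such that $q(h,\alpha)\in\Int(\Omega')$ and $q(h,[0,\alpha])$ misses $\Omega$. This is an open condition on $(h,\alpha)$, and for each $h$ it defines an interval. The interval is nonempty: take $\alpha$ slightly below the first value at which $q(h,\cdot)$ meets $\Omega$, or $\alpha=\pi/2$ if there is no such value. A partition of unity gives a smooth choice $\alpha(h)$, equal to $0$ near $a(\Omega)$ and, by \eqref{eqn:switch}, to $\pi/2$ near $b(\Omega')$. The map
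\[
(h,\theta)\longmapsto\sqrt{h/\pi}\;e^{2\pi i\theta}\,(\cos\alpha(h),\sin\alpha(h))
\]
embeds $[a(\Omega),b(\Omega')]\times\R/\Z$ and pulls $\omega$ back to $dh\wedge d\theta$. Its image is the required anchor.
\end{proof}

\end{document}
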